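\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Real}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\mcj}{\mathcal J}
\newcommand{\mck}{\mathcal K}
\newcommand{\mcl}{\mathcal L}
\newcommand{\mcp}{\mathcal P}
\newcommand{\mcw}{\mathcal W}
\newcommand{\NSL}{\llbracket NSL\rrbracket}
\newcommand{\FL}{\llbracket FL\rrbracket}

\begin{document}

\title[Locations of Shock Fronts in an Almost Flat Nozzle]{A Short Proof of the Fang--Xin Theorem on the Locations of Transonic Shock Fronts in an Almost Flat Nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
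We consider transonic shocks for the 2-D steady Euler system in an almost flat finite nozzle with prescribed exit pressure. Fang and Xin proved that a shock solution exists near every simple root of an explicit scalar equation built from the wall and the pressure. We give a short, self-contained proof of their theorem with all of its estimates. The solvability condition of the subsonic problem is not imposed during the iteration. Its defect is carried as an unknown constant and is used to move the end point of the shock front. One remainder estimate and Schauder's theorem then produce a fixed point, at which a change of sign forces the defect to vanish. The solvability condition is never differentiated and no contraction is needed. The existence statement also extends to degenerate roots at which the sign changes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the nozzle problem of Courant and Friedrichs \cite{CF} for 2-D steady Euler flows. A uniform supersonic stream enters a finite nozzle, slips along its walls, passes through a single shock front, and leaves subsonically at a prescribed pressure. In a flat nozzle a normal shock can stand at any cross section. Hence, when the wall and the exit pressure are perturbed by an amount $\sigma$, the unperturbed flow does not tell us where to look for the front.

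Fang and Xin \cite{FX} resolved this difficulty. They found that the linearized problem with a front at $\bar\xi_*$ is solvable exactly when a scalar equation $R(\bar\xi_*)=\dot P_*$ holds, and they constructed a nonlinear solution near each simple root. At every step of their iteration, the position of the front is recovered from a nonlinear solvability condition by the implicit function theorem. The relevant derivative is only of order $\sigma$. One therefore has to expand the condition in the displacement of the front, exhibit a cancellation between interior and boundary terms, estimate how the displacement depends on the previous iterate, and then prove a contraction.

The proof below omits these four steps. We add an unknown constant $\mu$ to one of the elliptic equations, so that the linear problem is always solvable. We let the end point $a$ of the front range over a fixed interval, and freeze the elliptic operator at the current value of $a$. Taylor's formula then shows that, up to $O(\sigma^2)$, the output of one step does not depend on the input flow, and that
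\[
(L-a)\mu=\sigma\bigl(R(a)-\dot P_*\bigr)+O(\sigma^2),
\]
where $L$ is the length of the nozzle. The new end point is $a\pm\mu$, truncated to the interval. Schauder's theorem gives a fixed point. If $R-\dot P_*$ has opposite signs at the two ends of the interval, the fixed point lies in its interior, and so $\mu=0$. The same formula then locates the front.

The two auxiliary results are proved as well, both by reflection. The supersonic flow is obtained from one transport equation, in place of the general theory of Li and Yu \cite{LY}. The elliptic problem is solved on a torus, in place of the theory of corner domains. Apart from calculus, we use only Schauder's theorem, the Sobolev embedding and trace theorems, and the interior Calder\'on--Zygmund estimate.

Let us place this among earlier work. Quasi-one-dimensional shocks were studied by Liu \cite{Liu} and by Embid, Goodman and Majda \cite{EGM}, who found multiple steady states. Chen and Feldman \cite{ChF} constructed multidimensional transonic shocks in potential flow, using Schauder's theorem. For the Euler system, the splitting into an elliptic system for the pressure and the flow angle and two transport equations goes back to Serre \cite{Se}, and its use with the Lagrange transformation to S.~Chen \cite{Ch}. In \cite{CY,XYY} the front passes through a given point and the exit pressure is prescribed up to a constant. Our $\mu$ plays the part of that constant, as in a Lyapunov--Schmidt reduction. For divergent nozzles, Li, Xin and Yin \cite{LXY09,LXY11,LXY13} removed the given point, in particular by studying how the position depends on the exit pressure. The approach of \cite{FX} has since been carried over to axisymmetric, reacting, rotating and forced three-dimensional flows \cite{FG,FSZ,Zh,WY}, and uniqueness in an expanding nozzle is treated in \cite{FGX}. To our knowledge, these later existence proofs retain the scheme described above.

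The formulation, the function spaces and the function $R$ used here are all due to \cite{FX}. The shock polar and the Riemann invariants are classical \cite{CF}, and reflection across flat walls is a standard device, used for instance in \cite{WY}. The truncated update is the one by which the Poincar\'e--Miranda theorem is usually deduced from Brouwer's. The contribution of this paper is the shorter route from these ingredients to the theorem, together with the extension in Theorem \ref{thm:sign}.

Section 2 states the problem and the results. Section 3 treats the supersonic flow and the jump conditions. Section 4 defines the iteration and proves the remainder estimate, and Section 5 deduces the theorems. The linear elliptic problem is solved in the appendix.

\section{Formulation and Main Results}

\subsection{The free boundary problem in Lagrange coordinates}

The gas is polytropic, $p=(\gamma-1)\mathrm e^{(S-S_0)/c_{\rm v}}\rho^\gamma$ with $\gamma>1$. Its state is $U=(p,\theta,q,S)^\top$, consisting of the pressure, flow angle, speed and entropy. We write
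\begin{gather*}
(u,v)=q(\cos\theta,\sin\theta),\qquad m=\frac1{\rho u},\qquad w=\frac vu,\qquad
\Phi=\frac{q^2}2+\frac{\gamma p}{(\gamma-1)\rho},\\
T=\frac{p}{(\gamma-1)c_{\rm v}\rho},\qquad M^2=\frac{\rho q^2}{\gamma p},\qquad \kappa=\frac{1-M^2}{\rho q^2}.
\end{gather*}
Fix $0<\alpha<1$ and $2<\beta<\infty$. The data are $P\in\C^{2,\alpha}[0,\infty)$, with finite norm, and $\Theta\in\C^{2,\alpha}[0,L]$, with
\begin{equation}\label{eq:data}
\norm{\Theta}_{\C^{2,\alpha}[0,L]}=1,\qquad \Theta(0)=\Theta'(0)=\Theta''(0)=0.
\end{equation}
The nozzle is $\{0<x<L,\ 0<y<1+\int_0^x\tan(\sigma\Theta)\}$. We normalize the incoming mass flux to be $1$. The Lagrange coordinates $\xi=x$, $\dif\eta=\rho u\,\dif y-\rho v\,\dif x$ turn the nozzle into $\Omega=(0,L)\times(0,1)$ and the Euler system into
\begin{equation}\label{eq:euler}
\partial_\xi m=\partial_\eta w,\qquad \partial_\xi(u+pm)=\partial_\eta(pw),\qquad
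\partial_\xi v=-\partial_\eta p,\qquad \partial_\xi\Phi=0.
\end{equation}
On a front $\xi=\psi(\eta)$, with $[f]=f_+-f_-$, the Rankine--Hugoniot conditions read
\begin{equation}\label{eq:RH}
[m]+\psi'[w]=0,\qquad [u+pm]+\psi'[pw]=0,\qquad [v]=\psi'[p],\qquad [\Phi]=0.
\end{equation}
Let $\bar U_\pm=(\bar p_\pm,0,\bar q_\pm,\bar S_\pm)^\top$ be a normal transonic shock. Thus \eqref{eq:RH} holds with $\psi'=0$, and
\[
\bar\rho_\pm\bar q_\pm=1,\qquad [\bar p]>0,\qquad \bar M_->1>\bar M_+ .
\]
The common value of $\Phi$ is denoted by $\bar\Phi$.

\medskip
\noindent\textbf{The Free Boundary Problem $\NSL$.}
Find $\psi:[0,1]\to(0,L)$, a supersonic solution $U_-$ of \eqref{eq:euler} in $\Omega_-=\Omega\cap\{\xi<\psi(\eta)\}$, and a subsonic solution $U_+$ in $\Omega_+=\Omega\cap\{\xi>\psi(\eta)\}$, such that \eqref{eq:RH} and $[p]>0$ hold on the front, and
\begin{gather}
U_-(0,\eta)=\bar U_-,\qquad \theta_\pm(\xi,0)=0,\qquad \theta_\pm(\xi,1)=\sigma\Theta(\xi),\label{eq:bc}\\
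p_+(L,\eta)=\bar p_++\sigma P\Bigl(\int_0^\eta m_+(L,s)\,\dif s\Bigr).\label{eq:exit}
\end{gather}

\subsection{The system for the pressure and the flow angle}

All states below are close to $\bar U_-$ or $\bar U_+$ and satisfy $\Phi=\bar\Phi$. This relation determines the speed as a smooth function $q=\hat q(p,S)$. On such states,
\[
q\,\dif q=-\frac{\dif p}{\rho}-T\dif S,\qquad \frac{\dif\rho}\rho=\frac{\dif p}{\gamma p}-\frac{\dif S}{\gamma c_{\rm v}},
\]
and consequently
\begin{equation}\label{eq:diff}
\begin{gathered}
\frac{\dif m}m=\kappa\,\dif p+w\,\dif\theta+\Bigl(\frac{\gamma-1}{\gamma p}+\frac1{\rho q^2}\Bigr)\rho T\,\dif S,\\
\dif(u+pm)=p\,\dif m-w\,\dif v-\frac Tu\,\dif S.
\end{gathered}
\end{equation}
Put
\[
A(U)=\frac1{\rho q}\begin{bmatrix}-\sin\theta&\rho q^2\cos\theta\\-\kappa\cos\theta&-\sin\theta\end{bmatrix},\qquad
\bar A_\pm=A(\bar U_\pm)=\begin{bmatrix}0&\bar q_\pm\\-\bar\kappa_\pm&0\end{bmatrix}.
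\]
As usual, $W^s_\beta$ denotes the Sobolev space of order $s$ and exponent $\beta$.

\begin{lem}\label{lem:reduce}
Let $S=S(\eta)$ be continuous, let $q=\hat q(p,S)$, and suppose that $V=(p-\bar p_\pm,\theta)^\top\in W^1_\beta$ satisfies
\begin{equation}\label{eq:V}
\partial_\eta V+A(U)\partial_\xi V=0.
\end{equation}
Then \eqref{eq:euler} holds, and all the weak derivatives in it belong to $L^\beta$.
\end{lem}

\begin{proof}
In \eqref{eq:euler}, $\partial_\eta$ acts only on functions of $(p,\theta)$, and $\partial_\xi S=0$, so the chain rule applies to every term. By the formulas for $\dif q$ and $\dif m$, the two components of the left side of \eqref{eq:V} are $\partial_\eta p+\partial_\xi v$ and $\cos^2\theta\,(\partial_\eta w-\partial_\xi m)$. The second identity in \eqref{eq:diff} then gives $\partial_\xi(u+pm)=p\,\partial_\eta w+w\,\partial_\eta p$.
\end{proof}

\subsection{The linearized free boundary problem}

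For a perturbation $\dot U_\pm$ of $\bar U_\pm$, write $\dot V_\pm=(\dot p_\pm,\dot\theta_\pm)^\top$ and $\dot\Phi_\pm=\bar q_\pm\dot q_\pm+\dot p_\pm/\bar\rho_\pm+\bar T_\pm\dot S_\pm$.

\medskip
\noindent\textbf{The Free Boundary Problem $\FL$.}
Find $\bar\xi_*\in(0,L)$, a function $\dot\psi'(\eta)$, and $\dot U_\pm$ on $\Omega\cap\{\pm(\xi-\bar\xi_*)>0\}$, such that
\begin{gather}
\partial_\eta\dot V_\pm+\bar A_\pm\partial_\xi\dot V_\pm=0,\qquad \partial_\xi\dot S_\pm=\partial_\xi\dot\Phi_\pm=0,\label{eq:FL}\\
\dot U_-(0,\eta)=0,\quad \dot\theta_\pm(\xi,0)=0,\quad \dot\theta_\pm(\xi,1)=\sigma\Theta(\xi),\quad \dot p_+(L,\eta)=\sigma P(\eta),\label{eq:FLbc}
\end{gather}
and such that, on $\xi=\bar\xi_*$, the triple $(\dot U_-,\dot U_+,\dot\psi')$ satisfies the linearization of \eqref{eq:RH} at $(\bar U_-,\bar U_+,0)$.

\medskip
Every solution has $\dot S_-=0$ and $\dot\Phi_\pm=0$. In \cite{FX} the first two conditions of \eqref{eq:RH} are multiplied by $[p]$ and $\psi'$ is eliminated from them. This changes neither $\NSL$ nor $\FL$. Following \cite{FX}, set
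\begin{gather*}
\dot K=[\bar p]\Bigl(\frac{\gamma-1}{\gamma\bar p_+}+\frac1{\bar\rho_+\bar q_+^2}\Bigr)>0,\\
R(\xi)=\int_0^L\Theta(\tau)\,\dif\tau-\dot K\int_0^\xi\Theta(\tau)\,\dif\tau,\qquad \dot P_*=\bar\kappa_+\int_0^1P(\eta)\,\dif\eta.
\end{gather*}

\subsection{Main theorems and remarks}

Let $Q=(0,1)^2$. The subsonic region is parametrized by
\[
\Xi_\psi:Q\to\Omega_+,\qquad \Xi_\psi(t,\eta)=\bigl(\psi(\eta)+t(L-\psi(\eta)),\ \eta\bigr).
\]
We write $\norm{\cdot}_\Gamma$ for the norm of $W_\beta^{1-1/\beta}(0,1)$, and for a state on $Q$ we put
\[
\norm{U}_*=\norm{(p,\theta)}_{W^1_\beta(Q)}+\norm{(q,S)}_{\C^0(\overline Q)}+\norm{(q,S)(0,\cdot)}_\Gamma .
\]
Solutions of $\FL$ are understood to have $\dot U_-\in\C^1$ and $\norm{\dot U_+\circ\Xi_{\bar\xi_*}}_*<\infty$. The gas, the exponents $\alpha,\beta$ and a bound for $\norm P_{\C^{2,\alpha}}$ are fixed throughout. As in \cite{FX}, the dependence of constants on them is not listed.

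\begin{thm}[Fang--Xin]\label{thm:main}
Let $\bar\xi_*\in(0,L)$ satisfy $R(\bar\xi_*)=\dot P_*$ and $\Theta(\bar\xi_*)\ne0$. There are $\sigma_0,C>0$, depending only on $\bar U_\pm$, $L$, $\bar\xi_*$ and $1/|\Theta(\bar\xi_*)|$, such that for $0<\sigma<\sigma_0$ the problem $\NSL$ has a solution $(U_-;U_+;\psi)$ with $|\psi(1)-\bar\xi_*|\le C\sigma$ and
\begin{equation}\label{eq:first}
\norm{\psi'}_\Gamma+\norm{U_--\bar U_-}_{\C^{2,\alpha}(\overline\Omega)}+\norm{U_+\circ\Xi_\psi-\bar U_+}_*\le C\sigma.
\end{equation}
Moreover, $\FL$ has exactly one solution with front at $\bar\xi_*$, and
\begin{equation}\label{eq:second}
\begin{split}
\norm{\psi'-\dot\psi'}_\Gamma&+\norm{U_--\bar U_--\dot U_-}_{\C^{1,\alpha}(\overline\Omega)}\\
&+\norm{U_+\circ\Xi_\psi-\bar U_+-\dot U_+\circ\Xi_{\bar\xi_*}}_*\le C\sigma^2\le\tfrac12\sigma^{3/2}.
\end{split}
\end{equation}
Here $U_-$ and $\dot U_-$ are continued as solutions to all of $\Omega$.
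\end{thm}

\begin{rem}
In \cite{FX} the subsonic flow is measured on $(\bar\xi_*,L)\times(0,1)$ by means of $\Pi_\psi=\Xi_{\bar\xi_*}\circ\Xi_\psi^{-1}$. Since $\Xi_{\bar\xi_*}$ is affine, that norm is equivalent to ours, with constants depending on $L-\bar\xi_*$. After $\sigma_0$ is decreased, the bound $\frac12\sigma^{3/2}$ therefore holds in that norm too. So Theorem \ref{thm:main} contains every assertion of the main theorem of \cite{FX}. The contraction in \cite{FX} also yields uniqueness within its iteration set. This is not part of the theorem, and we do not prove it.
\end{rem}

We obtain Theorem \ref{thm:main} from the following statement, which has no nondegeneracy hypothesis.

\begin{thm}\label{thm:sign}
Let $I=[a_0,a_1]\subset(0,L)$, and suppose that $(R(a_0)-\dot P_*)(R(a_1)-\dot P_*)<0$. Then for $0<\sigma<\sigma_0$ the problem $\NSL$ has a solution satisfying \eqref{eq:first} and
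\begin{equation}\label{eq:loc}
a_0<\psi(1)<a_1,\qquad |R(\psi(1))-\dot P_*|\le C\sigma.
\end{equation}
Here $C$ depends only on $\bar U_\pm$, $L$ and $I$, while $\sigma_0>0$ depends in addition on a lower bound for $|R(a_j)-\dot P_*|$, $j=0,1$.
\end{thm}

In particular, a shock solution exists for small $\sigma$ whenever $\inf R<\dot P_*<\sup R$.

\begin{rem}[Conventions and standard facts]
From now on $\sigma$ is small, and $C$ denotes constants of the kind in Theorem \ref{thm:sign}. Schauder's theorem says that a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point \cite[Theorem 11.1]{GT}. Since $\beta>2$, the space $W^1_\beta(Q)$ embeds compactly in $\C^0(\overline Q)$, and $\norm{f(0,\cdot)}_\Gamma\le C\norm f_{W^1_\beta(Q)}$; see \cite[Chapter 1]{Gr}.

We use Taylor's formula in the following form. Let $G$ be smooth near $0$ with $G(0)=0$, and let $\norm\cdot$ be the norm of $\C^0$, $\C^{1,\alpha}$ or $W^1_\beta$ on a rectangle. Then
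\begin{equation}\label{eq:taylor}
\norm Z\le C\sigma,\quad\norm{Z-\dot Z}\le C\sigma^2\quad\Longrightarrow\quad\norm{G(Z)-DG(0)\dot Z}\le C'\sigma^2.
\end{equation}
Indeed, $G(Z)-DG(0)Z=\sum G_{jk}(Z)Z_jZ_k$ with smooth $G_{jk}$, each of these spaces is an algebra, and $\norm{G_{jk}(Z)}$ is bounded by the chain rule.
\end{rem}

\section{The Supersonic Flow and the Jump Conditions}

\subsection{The flows $U_-$ and $\dot U_-$ in $\Omega$}

\begin{lem}\label{lem:super}
The equations and conditions for $\dot U_-$ in \eqref{eq:FL}--\eqref{eq:FLbc} have a solution in $\Omega$, which is unique in every $\Omega\cap\{\xi<b\}$. The system \eqref{eq:euler} has a solution $U_-$ in $\Omega$ which satisfies \eqref{eq:bc}, $S_-=\bar S_-$ and $\Phi_-=\bar\Phi$. Moreover,
\begin{equation}\label{eq:super}
\norm{U_--\bar U_-}_{\C^{2,\alpha}}+\norm{\dot U_-}_{\C^{2,\alpha}}\le C\sigma,\qquad
\norm{U_--\bar U_--\dot U_-}_{\C^{1,\alpha}}\le C\sigma^2.
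\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: reduction to one equation.} Take $S=\bar S_-$ and $q=\hat q(p,\bar S_-)$, and put
\[
h(p)=\int_{\bar p_-}^p\frac{\sqrt{M^2-1}}{\rho q^2}\,\dif p,\qquad
\lambda(p,\theta)=\frac{\sqrt{M^2-1}\cos\theta-\sin\theta}{\rho q},\qquad \bar\lambda=\lambda(\bar p_-,0)>0.
\]
The rows $(h',\pm1)$ are left eigenvectors of $A$ with eigenvalues $\pm\lambda(p,\pm\theta)$. So \eqref{eq:V} is equivalent to the two equations $(\partial_\eta\pm\lambda(p,\pm\theta)\partial_\xi)(h(p)\pm\theta)=0$.

Extend $\Theta$ by zero to $\xi<0$. By \eqref{eq:data} it remains of class $\C^{2,\alpha}$. A small function $r$ on $D=(-\infty,L]\times[-1,1]$ determines $p$, even in $\eta$, and $\theta$, odd in $\eta$, through
\begin{equation}\label{eq:r}
h(p)\pm\theta=r(\xi,\pm\eta).
\end{equation}
The two equations and \eqref{eq:bc} then follow from
\begin{equation}\label{eq:transport}
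\partial_\eta r+\Lambda\,\partial_\xi r=0,\qquad r(\xi,1)-r(\xi,-1)=2\sigma\Theta(\xi),\qquad r=0\ \text{ for }\xi\le0,
\end{equation}
with $\Lambda=\lambda(p,\theta)$. In the same way, the substitution $h'(\bar p_-)\dot p_-\pm\dot\theta_-=\dot r(\xi,\pm\eta)$ makes the linear problem equivalent to \eqref{eq:transport} with $\Lambda=\bar\lambda$. Following the straight characteristics backwards, we find its unique solution
\[
\dot r=-2\sigma\sum_{k\ge0}\Theta(\bar X_k),\qquad \bar X_k=\xi-\bar\lambda(\eta+1+2k).
\]

\emph{Step 2: the nonlinear solution.} Let $\mathcal B$ be the set of functions $r$ that vanish for $\xi\le0$ and satisfy $\norm r_{\C^{2,\alpha}(D)}\le\delta$. It is convex, and compact in the supremum norm. Fix $\delta$ so small that $\Lambda=\lambda(p,\theta)$ is defined and $\Lambda\ge\bar\lambda/2$ for all $r\in\mathcal B$. Note that $\norm{\Lambda-\bar\lambda}_{\C^{2,\alpha}}\le C\norm r_{\C^{2,\alpha}}$.

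Given $r\in\mathcal B$, let $x(s;\xi,\eta)$, $-1\le s\le\eta$, be the characteristic through $(\xi,\eta)$. It satisfies
\[
\partial_sx=\Lambda(x,s),\qquad \partial_\xi x=\exp\int_\eta^s(\partial_\xi\Lambda)(x(\tau),\tau)\,\dif\tau,\qquad \partial_\eta x=-\Lambda(\xi,\eta)\,\partial_\xi x.
\]
These formulas bound $\nabla x$ successively in $\C^0$, $\C^1$ and $\C^{1,\alpha}$. Define $X_0=x(-1;\xi,\eta)$ and $X_{k+1}=X_0(X_k,1)$. Then $X_k,\bar X_k\le\xi-k\bar\lambda$, so only the indices $k\le L/\bar\lambda$ matter. We have
\begin{gather*}
X_0-\bar X_0=\int_{-1}^\eta(\bar\lambda-\Lambda)(x(s),s)\,\dif s,\\
X_{k+1}-\bar X_{k+1}=(X_0-\bar X_0)(X_k,1)+X_k-\bar X_k,
\end{gather*}
and hence, for these $k$,
\begin{equation}\label{eq:X}
\norm{X_k-\bar X_k}_{\C^{2,\alpha}}\le C\norm r_{\C^{2,\alpha}}.
\end{equation}
Each $X_k$ is constant along characteristics, $X_0(\xi,-1)=\xi$, and $X_{k+1}(\xi,-1)=X_k(\xi,1)$. Therefore
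\[
r^*=-2\sigma\sum_{k\ge0}\Theta(X_k)
\]
solves \eqref{eq:transport} with the given $\Lambda$, and $\norm{r^*}_{\C^{2,\alpha}}\le C\sigma\le\delta$. By Gronwall's inequality, $r\mapsto r^*$ is continuous on $\mathcal B$ in the supremum norm. Schauder's theorem gives a fixed point $r$, which yields $U_-$ by \eqref{eq:r} and Lemma \ref{lem:reduce}.

\emph{Step 3: estimates.} Both $r$ and $\dot r$ are $O(\sigma)$ in $\C^{2,\alpha}$, which gives the first bound in \eqref{eq:super}. By \eqref{eq:X},
\[
\Theta(X_k)-\Theta(\bar X_k)=(X_k-\bar X_k)\int_0^1\Theta'\bigl(\bar X_k+\tau(X_k-\bar X_k)\bigr)\,\dif\tau
\]
is $O(\sigma)$ in $\C^{1,\alpha}$. Thus $\norm{r-\dot r}_{\C^{1,\alpha}}\le C\sigma^2$. The second bound follows from \eqref{eq:taylor}, applied to $U_--\bar U_-$ as a function of $(r(\xi,\eta),r(\xi,-\eta))$.
\end{proof}

\subsection{Solving the Rankine--Hugoniot conditions}

Upstream states with $S_-=\bar S_-$ and $\Phi_-=\bar\Phi$ are parametrized by $V_-=(p_--\bar p_-,\theta_-)^\top$. Near the normal shock, the shock polar is a graph over $\theta_+$.

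\begin{lem}\label{lem:polar}
There is a smooth map $H=(H_p,H_\theta,H_q,H_S,H_\psi)$, defined near $0\in\Real^3$, with $H(0)=0$ and $H_\theta(\theta_+,V_-)=\theta_+$, such that
\[
(U_+-\bar U_+,\psi')=H(\theta_+,V_-)
\]
satisfies \eqref{eq:RH}. When $\dot S_-=\dot\Phi_-=0$, the linearization of \eqref{eq:RH} is equivalent to $(\dot U_+,\dot\psi')=DH(0)(\dot\theta_+,\dot V_-)$. Furthermore,
\begin{equation}\label{eq:Hp}
DH_p(0)(\dot\theta_+,\dot V_-)=(1-\dot K)\frac{\bar\kappa_-}{\bar\kappa_+}\,\dot p_-,
\end{equation}
which does not depend on $\dot\theta_+$.
\end{lem}

\begin{proof}
The last condition in \eqref{eq:RH} means $q_+=\hat q(p_+,S_+)$. By \eqref{eq:diff}, the other three linearize to
\begin{gather*}
\bar\kappa_+\dot p_++\frac{\dot K}{[\bar p]}\bar\rho_+\bar T_+\dot S_+=\dot m_+=\dot m_-=\bar\kappa_-\dot p_-,\\
\bar\rho_+\bar T_+\dot S_+=[\bar p]\,\dot m_-,\qquad [\bar p]\,\dot\psi'=\bar q_+\dot\theta_+-\bar q_-\dot\theta_-.
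\end{gather*}
Since $\bar\kappa_+>0$ and $[\bar p]>0$, these equations determine $(\dot p_+,\dot S_+,\dot\psi')$ uniquely, and they give $\bar\kappa_+\dot p_+=(1-\dot K)\bar\kappa_-\dot p_-$. The implicit function theorem in the three variables $(p_+,S_+,\psi')$ provides $H$.
\end{proof}

\section{The Iteration Scheme and Its Leading Part}

Fix $I=[a_0,a_1]\subset(0,L)$. Let $\mcw=W^1_\beta(Q;\Real^2)$, $e_2=(0,1)^\top$, and
\[
\mcw_0=\{V\in\mcw:\ V_1=0\text{ for }t=0,1;\ \ V_2=0\text{ for }\eta=0,1\}.
\]
For $a\in I$, $f\in L^\beta(Q;\Real^2)$ and $g\in\mcw$, consider the problem
\begin{equation}\label{eq:lin}
\mcl_aV:=\partial_\eta V+\frac{\bar A_+}{L-a}\partial_tV=f+\mu e_2,\qquad V-g\in\mcw_0,
\end{equation}
for $(V,\mu)\in\mcw\times\Real$. By Lemma \ref{lem:elliptic} it has a unique solution $(V,\mu)=\mcp_a(f,g)$, which is linear in $(f,g)$, and
\begin{equation}\label{eq:est}
\norm V_\mcw+|\mu|\le C\bigl(\norm f_{L^\beta}+\norm g_\mcw\bigr)\qquad\text{uniformly for }a\in I.
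\end{equation}

\subsection{The linear approximation at an arbitrary position}

For $a\in I$ define
\[
\dot g^a=\begin{bmatrix}(1-t)(1-\dot K)\dfrac{\bar\kappa_-}{\bar\kappa_+}\dot p_-(a,\eta)+t\sigma P(\eta)\\[8pt]
\sigma\eta\,\Theta(a+t(L-a))\end{bmatrix},\qquad (\dot V^a,\dot\mu^a)=\mcp_a(0,\dot g^a).
\]

\begin{lem}\label{lem:linear}
There is a constant $N$ such that, for $a,b\in I$,
\begin{gather}
\norm{\dot V^a}_\mcw\le N\sigma,\qquad \norm{\dot V^a-\dot V^b}_\mcw\le C\sigma|a-b|,\label{eq:dotV}\\
(L-a)\dot\mu^a=\sigma\bigl(R(a)-\dot P_*\bigr).\label{eq:dotmu}
\end{gather}
If $R(b)=\dot P_*$, then $\FL$ has exactly one solution with front at $b$, and $\dot V_+\circ\Xi_b=\dot V^b$.
\end{lem}

\begin{proof}
By \eqref{eq:data} and \eqref{eq:super}, $\norm{\dot g^a}_{\C^1}\le C\sigma$ and $\norm{\dot g^a-\dot g^b}_{\C^1}\le C\sigma|a-b|$. Since
\[
(\dot V^a-\dot V^b,\ \dot\mu^a-\dot\mu^b)=\mcp_b\bigl((\mcl_b-\mcl_a)\dot V^a,\ \dot g^a-\dot g^b\bigr),
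\]
both bounds in \eqref{eq:dotV} follow from \eqref{eq:est}.

Integrating $\partial_\eta\dot\theta_-=\bar\kappa_-\partial_\xi\dot p_-$ over $(0,a)\times(0,1)$ gives $\bar\kappa_-\int_0^1\dot p_-(a,\eta)\,\dif\eta=\sigma\int_0^a\Theta$. Integrating the second component of \eqref{eq:lin} over $Q$ therefore gives
\[
(L-a)\dot\mu^a=\sigma\int_a^L\Theta-\sigma\dot P_*+(1-\dot K)\,\sigma\int_0^a\Theta,
\]
which is \eqref{eq:dotmu}.

In $\FL$ with front at $b$, the upstream part is given by Lemma \ref{lem:super}. By Lemma \ref{lem:polar}, the conditions on $\dot V_+$ say precisely that $(\dot V_+\circ\Xi_b,0)=\mcp_b(0,\dot g^b)$. This has exactly one solution when $\dot\mu^b=0$. Lemma \ref{lem:polar} then determines $\dot S_+(\eta)$ and $\dot\psi'$, and $\dot\Phi_+=0$ determines $\dot q_+$.
\end{proof}

\subsection{The iteration scheme}

Let
\[
\mck=\{V\in\mcw:\ \norm V_\mcw\le(N+1)\sigma\}\times I.
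\]
Given $(V,a)\in\mck$, write $V=(p-\bar p_+,\theta)^\top$. We construct a front and a full state from it.

The front is the solution of
\begin{equation}\label{eq:ode}
\psi'(\eta)=H_\psi\bigl(\theta(0,\eta),V_-(\psi(\eta),\eta)\bigr),\qquad\psi(1)=a,
\end{equation}
where $V_-$ comes from Lemma \ref{lem:super}. The right side is continuous, Lipschitz in $\psi\in[0,L]$, and $O(\sigma)$. So the solution exists on $[0,1]$, is unique, and satisfies
\begin{equation}\label{eq:psi}
\norm{\psi-a}_{\C^1[0,1]}\le C\sigma.
\end{equation}
Next put
\begin{gather*}
Z(t,\eta)=\bigl(\theta(t,\eta),V_-(\psi(\eta),\eta)\bigr),\qquad S(\eta)=\bar S_++H_S(Z(0,\eta)),\\
U=(p,\theta,\hat q(p,S),S)^\top,\qquad Y(\eta)=\int_0^\eta m(U(1,s))\,\dif s.
\end{gather*}
Directly from these definitions,
\begin{equation}\label{eq:small}
\norm Z_{W^1_\beta(Q)}+\norm{U-\bar U_+}_{\C^0(\overline Q)}+\norm{Y-\eta}_{\C^1[0,1]}\le C\sigma.
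\end{equation}
Under $\Xi_\psi$, the derivatives $\partial_\xi$ and $\partial_\eta$ become $\frac1{L-\psi}\partial_t$ and $\partial_\eta-\frac{(1-t)\psi'}{L-\psi}\partial_t$. Hence \eqref{eq:V} becomes $\mcl_aV=B\,\partial_tV$, where
\[
B=\frac{\bar A_+}{L-a}-\frac{A(U)-(1-t)\psi'\,\mathrm{Id}}{L-\psi}.
\]
The required boundary values of $V$ are those of
\[
g=\begin{bmatrix}(1-t)H_p(Z)+t\sigma P(Y)\\ \sigma\eta\,\Theta(a+t(L-a))\end{bmatrix}\in\mcw.
\]
We define
\begin{equation}\label{eq:step}
(V^*,\mu)=\mcp_a(B\,\partial_tV,\ g).
\end{equation}

\subsection{The remainder estimate}

\begin{lem}\label{lem:key}
For every $(V,a)\in\mck$,
\begin{equation}\label{eq:key}
\norm{V^*-\dot V^a}_\mcw+\bigl|(L-a)\mu-\sigma(R(a)-\dot P_*)\bigr|\le C\sigma^2.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:psi} and \eqref{eq:small}, $|B|\le C\sigma$, and so $\norm{B\,\partial_tV}_{L^\beta}\le C\sigma^2$. Since $V_--\dot V_-$ is $O(\sigma^2)$ in $\C^1$ and $\dot V_-$ is $O(\sigma)$ in $\C^2$, the bound \eqref{eq:psi} gives
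\begin{equation}\label{eq:upstream}
\norm{V_-(\psi(\cdot),\cdot)-\dot V_-(a,\cdot)}_{\C^1[0,1]}\le C\sigma^2.
\end{equation}
Apply \eqref{eq:taylor} with $\dot Z=(\theta,\dot V_-(a,\cdot))$ and use \eqref{eq:Hp}. This yields
\[
\Bigl\Vert H_p(Z)-(1-\dot K)\frac{\bar\kappa_-}{\bar\kappa_+}\dot p_-(a,\cdot)\Bigr\Vert_{W^1_\beta(Q)}\le C\sigma^2.
\]
Also $\norm{P(Y)-P}_{\C^1[0,1]}\le C\sigma$ by \eqref{eq:small}, and the second components of $g$ and $\dot g^a$ coincide. Thus $\norm{g-\dot g^a}_\mcw\le C\sigma^2$. Now apply \eqref{eq:est} to
\[
(V^*-\dot V^a,\ \mu-\dot\mu^a)=\mcp_a(B\,\partial_tV,\ g-\dot g^a)
\]
and use \eqref{eq:dotmu}.
\end{proof}

\section{The Fixed Point and the Location of the Shock Front}

Assume the hypothesis of Theorem \ref{thm:sign}. Let $\epsilon=\pm1$ be the sign of $R(a_0)-\dot P_*$, and let $\pi(s)$ be the point of $I$ nearest to $s\in\Real$. With $(V^*,\mu)$ from \eqref{eq:step}, define the iteration mapping
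\[
\mcj(V,a)=\bigl(V^*,\ \pi(a+\epsilon\mu)\bigr).
\]

\begin{lem}\label{lem:fixed}
For small $\sigma$, the mapping $\mcj$ has a fixed point $(V,a)\in\mck$. At this point, $a_0<a<a_1$ and $\mu=0$.
\end{lem}

\begin{proof}
A closed ball of $\mcw$ is weakly compact and embeds compactly in $\C^0(\overline Q)$. So $\mck$ is a compact convex subset of $\C^0(\overline Q;\Real^2)\times\Real$. By \eqref{eq:dotV} and \eqref{eq:key}, $\norm{V^*}_\mcw\le N\sigma+C\sigma^2$, so $\mcj$ maps $\mck$ into itself.

To prove continuity, let $(V_n,a_n)\to(V,a)$ in $\mck$ in this topology. Then $\partial_tV_n\rightharpoonup\partial_tV$ in $L^\beta$. Gronwall's inequality and \eqref{eq:ode} give $\psi_n\to\psi$ in $\C^1$. Hence $B_n\to B$ and $g_n\to g$ uniformly, and $B_n\partial_tV_n\rightharpoonup B\,\partial_tV$ in $L^\beta$. The sequence $(V_n^*,\mu_n)$ is bounded in $\mcw\times\Real$, so every subsequence has a further subsequence that converges weakly and uniformly. Its limit solves \eqref{eq:lin} with the data $(B\,\partial_tV,g)$, and equals $(V^*,\mu)$ by uniqueness. Thus $\mcj$ is continuous, and Schauder's theorem gives a fixed point $(V,a)$.

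By \eqref{eq:key}, for small $\sigma$ we have $\epsilon\mu>0$ if $a=a_0$, and $\epsilon\mu<0$ if $a=a_1$. Either case contradicts $a=\pi(a+\epsilon\mu)$. So $a$ is an interior point of $I$, and then $a=\pi(a+\epsilon\mu)$ forces $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Let $\psi$, $Z$ and $U$ be constructed from the fixed point, and set $U_+=U\circ\Xi_\psi^{-1}$. The map $\Xi_\psi$ is a $\C^1$ diffeomorphism up to the boundary, so it preserves $W^1_\beta$. Since $\mu=0$, we have $\mcl_aV=B\,\partial_tV$, and $U_+$ solves \eqref{eq:euler} by Lemma \ref{lem:reduce}.

On $\eta=0,1$ and on $t=1$, the condition $V-g\in\mcw_0$ gives the wall conditions in \eqref{eq:bc} and the exit condition \eqref{eq:exit}. On $t=0$ it gives, together with the definitions of $\psi$, $S$ and $q$,
\begin{equation}\label{eq:trace}
(U-\bar U_+,\psi')=H(Z)\qquad\text{on }t=0.
\end{equation}
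So \eqref{eq:RH} holds. The inequalities $M_->1>M_+$ and $[p]>0$ persist for small $\sigma$. Hence $(U_-;U_+;\psi)$ solves $\NSL$.

Since $\norm{H(Z)}_{W^1_\beta(Q)}\le C\sigma$, the trace theorem and \eqref{eq:trace} bound the norms $\norm\cdot_\Gamma$ in \eqref{eq:first}. The other terms are bounded by \eqref{eq:super}, \eqref{eq:small} and the definition of $\mck$. Finally, \eqref{eq:key} with $\mu=0$ gives \eqref{eq:loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $b=\bar\xi_*$ and take
\[
I=[b-\ell,b+\ell],\qquad \ell=\tfrac12\min\{b,\ L-b,\ |\Theta(b)|\}.
\]
Since $|\Theta'|\le1$ and $R'=-\dot K\Theta$, the function $R$ is strictly monotone on $I$, and
\begin{equation}\label{eq:R}
|R(a)-\dot P_*|\ge\tfrac12\dot K\,|\Theta(b)|\,|a-b|\qquad\text{for }a\in I.
\end{equation}
So Theorem \ref{thm:sign} applies, with constants depending only on the stated quantities. The solution constructed above satisfies \eqref{eq:first}. By \eqref{eq:loc} and \eqref{eq:R}, its end point $a=\psi(1)$ satisfies $|a-b|\le C\sigma$.

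Lemma \ref{lem:linear} gives the unique solution of $\FL$ with front at $b$. It remains to prove \eqref{eq:second}, whose supersonic part is in \eqref{eq:super}. By \eqref{eq:key} and \eqref{eq:dotV},
\[
\norm{V-\dot V^b}_\mcw\le C\sigma^2+C\sigma|a-b|\le C\sigma^2.
\]
This is the required bound for $(p,\theta)$.

Now put $\dot Z=(\dot\theta_+\circ\Xi_b,\dot V_-(b,\cdot))$. The last bound, \eqref{eq:upstream}, and the inequality $\norm{\dot V_-(a,\cdot)-\dot V_-(b,\cdot)}_{\C^1}\le C\sigma|a-b|$ show that $\norm{Z-\dot Z}_{W^1_\beta(Q)}\le C\sigma^2$. By \eqref{eq:taylor},
\[
\norm{H(Z)-DH(0)\dot Z}_{W^1_\beta(Q)}\le C\sigma^2.
\]
By \eqref{eq:trace} and Lemma \ref{lem:polar}, the trace of this difference on $t=0$ is
\[
\bigl(U(0,\cdot)-\bar U_+-\dot U_+(b,\cdot),\ \psi'-\dot\psi'\bigr).
\]
It is therefore $O(\sigma^2)$, both in $\norm\cdot_\Gamma$ and uniformly. As the entropies do not depend on $t$, we get $|S-\bar S_+-\dot S_+|\le C\sigma^2$ on all of $\overline Q$. Finally, $q=\hat q(p,S)$, while $\dot\Phi_+=0$ means $\dot q_+=D\hat q(\bar p_+,\bar S_+)(\dot p_+,\dot S_+)$. So \eqref{eq:taylor} in $\C^0$ gives $|q-\bar q_+-\dot q_+\circ\Xi_b|\le C\sigma^2$ on $\overline Q$. Decreasing $\sigma_0$ so that $C\sigma_0^{1/2}\le\frac12$ completes the proof.
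\end{proof}

\appendix

\section{The Linear Elliptic System in a Square}

\begin{lem}\label{lem:elliptic}
For $a\in I$, $f\in L^\beta(Q;\Real^2)$ and $g\in\mcw$, the problem \eqref{eq:lin} has a unique solution $(V,\mu)\in\mcw\times\Real$, and \eqref{eq:est} holds.
\end{lem}

\begin{proof}
Replacing $V$ by $V-g$ and $f$ by $f-\mcl_ag$, we may assume $g=0$. Integrating the second equation over $Q$ then forces $\mu=-\int_Qf_2$. Put $F=f+\mu e_2$ and $\mcl_a'=\partial_\eta-(L-a)^{-1}\bar A_+\partial_t$. Since $\bar A_+^2=-\bar q_+\bar\kappa_+\mathrm{Id}$,
\[
\mcl_a\mcl_a'=\mcl_a'\mcl_a=\Delta_a:=\partial_\eta^2+\frac{\bar q_+\bar\kappa_+}{(L-a)^2}\partial_t^2 .
\]
This scalar operator is elliptic, uniformly for $a\in I$.

We work on the torus $\mathbb T^2=(\Real/2\mathbb Z)^2$. The interior Calder\'on--Zygmund estimate \cite[Theorem 9.11]{GT}, applied to smooth periodic functions, states that
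\[
\norm\phi_{W^2_\beta(\mathbb T^2)}\le C\bigl(\norm{\Delta_a\phi}_{L^\beta(\mathbb T^2)}+\norm\phi_{L^\beta(\mathbb T^2)}\bigr).
\]
Fourier series invert $\Delta_a$ on smooth functions of mean zero, and give $\norm\phi_{L^\infty}\le C\norm{\Delta_a\phi}_{L^2}$ for such functions. By density, $\Delta_a$ has a bounded inverse from $L^\beta(\mathbb T^2)$ to $W^2_\beta(\mathbb T^2)$ on functions of mean zero. This inverse preserves parity in each variable.

Extend $F_1$ to $\mathbb T^2$ as an odd function of both $t$ and $\eta$, and $F_2$ as an even function of both. Each has mean zero. Set $V=\mcl_a'\Delta_a^{-1}F$. Then $\mcl_aV=F$ and $\norm V_\mcw\le C\norm f_{L^\beta}$. The component $V_1$ is odd in $t$ and even in $\eta$, while $V_2$ is even in $t$ and odd in $\eta$. A continuous odd function of period $2$ vanishes at $0$ and $1$, so $V\in\mcw_0$.

For uniqueness, let $V\in\mcw_0$ satisfy $\mcl_aV=0$. Its extension with these parities belongs to $W^1_\beta(\mathbb T^2)$ and solves the same system. Hence $\Delta_aV=0$, and $V$ is constant. The boundary conditions give $V=0$.
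\end{proof}

\end{document}
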